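# Massless spinning particles in spacetimes of different curvature types: Exact solutions, and the spin conditions compatible with null geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semerák showed that the vacuum Mathisson–Papapetrou–Dixon (MPD) equation for a massless particle, projected on a tetrad adapted to the spin bivector, contains only the Weyl scalars $\Psi_1$ and $\Psi_2$. He proposed to simplify it further by placing a principal null direction in the spin eigen-plane. That plane is dynamical, however, and we determine when such prescriptions survive the evolution. In any spacetime, we obtain every solution of the massless MPD equations by differentiating the phase of a parallel-transported polarization. We then consider all spin conditions that depend conformally on the direction of motion, and prove that one of them is preserved along null geodesics if and only if a generalized Walker–Penrose constant exists.

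In vacuum, with any cosmological constant, $\Psi_1$ can be removed along an open set of null geodesics exactly in type-D spacetimes, pp-waves and Siklos waves. No other vacuum admits a preserved conformal condition with simple poles. The principal-direction option works exactly in pp-waves, Siklos waves and the plane-symmetric Taub–(anti-)de Sitter metrics. These results extend the recent reduction of the gravitational spin Hall equations to null geodesics beyond type D, and provide a converse to it.

## I. Introduction

In [1], which continues the work [2] on massive bodies, Semerák studied massless pole-dipole particles. Such a particle follows a null geodesic with affine tangent $k^\mu$ [3,4], and its momentum and spin obey the MPD equations

$$\dot p=-\tfrac12\,\mathcal R(S)\,k,\qquad \dot S=p\wedge k, \tag{1}$$

with $S^{\mu\nu}k_\nu=0$, $p\cdot k=0$ and $S_{\mu\nu}S^{\mu\nu}=2s^2>0$. Here the dot is the absolute derivative along $k^\mu$, and $\mathcal R(S)=S^{\mu\nu}[\nabla_\mu,\nabla_\nu]$ is the curvature operator. The eigen-plane of $S^{\mu\nu}$ contains a second null direction $l^\mu$. In the Newman–Penrose (NP) tetrad based on $k^\mu$ and $l^\mu$, the vacuum force was found to involve only $\Psi_1$ and ${\rm Im}\,\Psi_2$.

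Two further simplifications appear in [1]. One is to choose $l^\mu$ along a principal null direction (PND) of the Weyl tensor. The other is $\Psi_1=0$, which was found there for motion along a repeated PND and in type N. Both were treated algebraically. Since (1) determines $l^\mu$ from initial data, it remains to be seen whether either can be kept along the world-line.

Equations (1) were integrated along principal rays of algebraically special vacua by Bini et al. [5]. Later progress has mainly concerned the gravitational spin Hall equations [6], which are the MPD equations with $S^{\mu\nu}V_\nu=0$ for a time-like field $V^\mu$, taken to first order in spin [7]. They are integrable in a large class of type-D spacetimes [8]. Oancea [9], following the massive-particle strategy of [10], has recently reduced them to null geodesics by a shift of centroid in Carter and conformally Carter metrics. That is the closest earlier result. It gives a sufficient condition for the reduction, within type D.

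In the present paper we look for necessary and sufficient conditions, in all curvature types. Section II reduces (1) to one linear equation and relates it to the spin Hall effect. Section III gives its general solution in terms of polarization transport. In Section IV we characterize, without field equations, the spacetimes in which a "conformal" spin condition is preserved. This class of conditions contains those given by a reference observer, both options of [1], and the choice made in [9]. Section V derives the explicit list of vacuum spacetimes.

We use the conventions of Penrose and Rindler [11], so the signature is $(+---)$, opposite to that of [1]. We write $X\wedge Y=X\otimes Y-Y\otimes X$, $\mathcal R(X,Y)=X^\mu Y^\nu[\nabla_\mu,\nabla_\nu]$ and $\Pi=R/24$. Vacuum is assumed only where stated, and it allows a cosmological constant $\Lambda=6\Pi$. Everything is smooth and local. The classification statements refer, as usual, to the open dense set where the Petrov type, the orders of poles, and the vanishing or non-vanishing of the quantities involved are locally constant.

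## II. Massless MPD equations in the natural tetrad

### A. Reduction to one linear equation

Let $\pi^A$ be the parallel-transported spinor of $k^\mu$, and let $\omega^A$ be the spinor of $l^\mu$, normalized by $\pi_A\omega^A=1$. Then

$$k=\pi\bar\pi,\quad l=\omega\bar\omega,\quad m=\pi\bar\omega,\qquad S={\rm i}s\,m\wedge\bar m . \tag{2}$$

Up to the phase of $m^\mu$, this is the natural tetrad of [1]. The scalars $\Psi_i$ and $\Phi_{ij}$ will always refer to it. The spinor Ricci identities read

$$\begin{aligned}
\mathcal R(k,m)\pi&=\Psi_1\pi-\Psi_0\,\omega,\\
\mathcal R(k,\bar m)\pi&=\Phi_{10}\pi-\Phi_{00}\,\omega,\\
\mathcal R(k,l)\pi&=(\Psi_2+\Phi_{11}-\Pi)\pi-(\Psi_1+\Phi_{01})\,\omega,\\
\mathcal R(m,\bar m)\pi&=(-\Psi_2+\Phi_{11}+\Pi)\pi+(\Psi_1-\Phi_{01})\,\omega .
\end{aligned}\tag{3}$$

The helicity $s$ is constant by (1). The normalization implies $\dot\omega=\eta\,\pi$ for some complex $\eta$, so $\dot m=\bar\eta k$. The second equation of (1) is therefore equivalent to

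$$p=Ek+{\rm i}s\,(\eta\,m-\bar\eta\,\bar m) \tag{4}$$

with real $E$. Differentiating, $\dot p=\dot Ek+{\rm i}s(\dot\eta\,m-\dot{\bar\eta}\,\bar m)$. By (3), the force is

$$-{\rm i}s\,\mathcal R(m,\bar m)k=-2s\,{\rm Im}\Psi_2\,k+\left[{\rm i}s(\bar\Psi_1-\Phi_{10})\,m+{\rm c.c.}\right].$$

The whole system thus becomes

$$\dot\eta=\bar\Psi_1-\Phi_{10},\qquad \dot E=-2s\,{\rm Im}\,\Psi_2 . \tag{5}$$

In vacuum these are the projections found in [1]. The second equation is a quadrature. The first governs the eigen-plane: if $\omega=\omega_0+z\pi$ with $\omega_0$ parallel, then

$$\ddot z+\Phi_{00}\,z-\bar\Psi_0\,\bar z=\left(\bar\Psi_1-\Phi_{10}\right)_{z=0}. \tag{6}$$

Two solutions with the same $s$ differ by $X\wedge k$ in spin, where $X\cdot k=0$. The component of $X$ along $k$ can be chosen so that their momenta differ by $\dot X$, and (1) then gives $\ddot X=-\mathcal R(X,k)k$. So one particular solution and the Jacobi fields orthogonal to $k^\mu$ provide all solutions.

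### B. Geodesic spin conditions and the spin Hall effect

By a *spin condition* we mean a smooth rule that assigns the direction $l^\mu$ to each event and each direction $k^\mu$ in some open set. Equivalently, it is a function $\omega^A(x,\pi)$ with $\pi_A\omega^A=1$ and $\omega(x,c\pi)=c^{-1}\omega(x,\pi)$. We call it *geodesic* if the first equation of (5) holds along every null geodesic in its domain.

Such a condition solves the spin Hall equations. Up to parametrization, these are [7]

$$\dot p=-\tfrac12\mathcal R(S_V)\dot x,\qquad \dot S_V=p\wedge\dot x,$$

where $p$ is null, $\dot x=p+O(s)$, and the eigen-plane of $S_V$ is spanned by $p$ and $V$. Let the ray be displaced by $Y=O(s)$ from a null geodesic, chosen so that $Y\cdot k=0$, and put $p=k+p_1$. To first order,

$$\dot S_V=(p_1-\dot Y)\wedge k,\qquad \dot p_1=-\mathcal R(Y,k)k-\tfrac12\mathcal R(S_V)k .$$

This is exactly (1) for $S=S_V+Y\wedge k$. Hence, if $S$ is given by a geodesic spin condition, the spin Hall rays of any observer field follow from null geodesics by the shift

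$$Y^\mu=\frac{S^{\mu\nu}V_\nu}{k\cdot V}\,, \tag{7}$$

which is the usual change of centroid [7]. The rays are themselves null geodesics precisely when the condition $S^{\mu\nu}V_\nu=0$ is geodesic.

## III. Solutions generated by the polarization phase

### A. A basic identity

For functions of $(x,\pi,\bar\pi)$, let $\nabla_\mu$ denote the horizontal derivative, under which $\pi$ is constant, and let $D=k^\mu\nabla_\mu$. Variations of $\pi$ and $\bar\pi$ at fixed $x$ are denoted by $\delta$. On a scalar, the commutator of horizontal derivatives along $X$ and $Y$ is minus the variation with $\delta\pi=\mathcal R(X,Y)\pi$ and $\delta\bar\pi=\mathcal R(X,Y)\bar\pi$.

Suppose that a complex function $G$ and a spin condition $\omega$ satisfy

$$\delta G=\delta\pi_A\,\omega^A+\varepsilon\,\delta\bar\pi_{A'}\,\bar\omega^{A'},\qquad DG=A\cdot k, \tag{8}$$

where $\varepsilon\in\{-1,0,1\}$ and $A_\mu$ is a complex one-form. We allow $A_\mu$ to depend on $\pi$, provided that $k\cdot\delta A=0$. Put $q=\nabla G-A$ and $F_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu$.

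Varying $k\cdot q=0$, first with $\delta\pi=\omega$ and then with $\delta\bar\pi=\bar\omega$, gives

$$\bar m\cdot q=\eta,\qquad m\cdot q=\varepsilon\bar\eta .$$

Differentiating it horizontally gives $k^\mu\nabla_\nu q_\mu=0$. Therefore $\dot q_\nu=k^\mu(\nabla_\mu q_\nu-\nabla_\nu q_\mu)$, that is,

$$X\cdot\dot q=-\big(\mathcal R(k,X)\pi\big)_A\omega^A-\varepsilon\big(\mathcal R(k,X)\bar\pi\big)_{A'}\bar\omega^{A'}-F(k,X). \tag{9}$$

For $X=\bar m$, using (3) and $\dot{\bar m}\cdot q=0$, we obtain

$$\dot\eta+\Phi_{10}=-\varepsilon\bar\Psi_1-F(k,\bar m). \tag{10}$$

For $X=m$ and $\varepsilon=0$, we obtain

$$\Psi_1=-F(k,m). \tag{11}$$

### B. General solution

Call a real, locally defined function $\theta(x,\pi)$ a *polarization phase* if

$$\theta(x,c\pi)=\theta(x,\pi)+\arg c,\qquad D\theta=0 .$$

It describes a polarization vector ${\rm e}^{-2{\rm i}\theta}m^\mu$, assigned to every ray and parallel modulo $k^\mu$. Define $\omega^A$ and $p_\mu$ by

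$$\delta\theta={\rm Im}\,(\delta\pi_A\,\omega^A),\qquad p_\mu=2s\,\nabla_\mu\theta . \tag{12}$$

Then $G=2{\rm i}\theta$ satisfies (8) with $\varepsilon=-1$ and $A=0$, and $p=-{\rm i}s\,q$ has the form (4). Equation (10) is the first equation of (5), while (9) with $X=l$ is the second.

Conversely, take any solution along one geodesic, and a space-like hypersurface crossing it. On that hypersurface we may prescribe $\theta$ so that, at the crossing, (12) reproduces the given $\omega^A$ and the tangential components of $p_\mu$. Extend $\theta$ by $D\theta=0$. The remaining component of $p_\mu$ agrees because $p\cdot k=0$, so the two solutions coincide.

*In any spacetime, every polarization phase yields an exact solution of (1) through (2) and (12), and every solution is locally of this form.*

For massive particles, Witzany and Skoupý [12] showed that parallel transport determines the Hamilton–Jacobi function at linear order in spin. Formula (12) is an exact massless counterpart of their observation. Note also that a conformal rescaling of the metric changes the parallel $\pi^A$ only by a real factor. Polarization phases and geodesic spin conditions are therefore conformally invariant.

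### C. Killing spinors

A Killing spinor of valence $(n,n')$, contracted with $n$ copies of $\pi$ and $n'$ copies of $\bar\pi$, gives a quantity $P$ with $DP=0$ [11,13]. (See [14] for a recent tensorial treatment of valence four.) Whenever $n\ne n'$, the phase $\theta=\arg P/(n-n')$ turns (12) into an algebraic solution.

For valence two, write

$$\nabla_{AA'}\chi_{BC}=\epsilon_{BA}\xi_{CA'}+\epsilon_{CA}\xi_{BA'},\qquad \chi_0=\chi_{AB}\pi^A\pi^B .$$

Along every null geodesic with $\chi_0\neq0$ we find

$$\omega^A=-\frac{\chi^A{}_B\,\pi^B}{\chi_0},\qquad \eta=\frac{\xi\cdot k}{\chi_0},\qquad E=2s\,{\rm Im}\,\frac{\xi\cdot m}{\chi_0}+{\rm const}. \tag{13}$$

In Carter metrics, the resulting bivector is the shifted spin tensor of [9]. The derivation here requires neither isometries nor separability, and $\chi_{AB}$ may be null.

## IV. Conformal spin conditions

### A. Basic observations

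By Section III B, geodesic spin conditions always exist locally, but in general one has to solve the transport equations to write them down. A converse to (13) must therefore restrict the dependence on direction.

We call a spin condition *conformal* if, at each event, $k\mapsto l$ is a holomorphic or antiholomorphic map on a connected open part of the celestial sphere. The conditions met so far are all of this kind:

- $S^{\mu\nu}V_\nu=0$ with a non-null field $V^\mu$ gives an antiholomorphic map of degree one.
- The same condition with a null field, for example a PND, gives a constant map.
- The condition $\Psi_1=0$ and the choice (13) give holomorphic maps.

In this section the Weyl tensor is non-zero and the Ricci tensor is arbitrary. The first equation of (5) can be written as

$$D^2\omega^A+\Phi(\pi,\omega,\bar\pi,\bar\pi)\,\pi^A=\bar\Psi(\bar\pi,\bar\pi,\bar\pi,\bar\omega)\,\pi^A . \tag{14}$$

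For a conformal condition both sides are real-analytic in $\pi$, so $\pi$ and $\bar\pi$ may be treated as independent.

Suppose that $\omega$ is rational, with a pole of order $n\geq1$ on the zero set of an irreducible polynomial $B(x,\pi,\bar\pi)$. Suppose also that $\bar\omega$ has at most a pole of order $n$ there. The only term of order $n+2$ in (14) is $n(n+1)(DB/B)^2\omega$. It follows that *$B$ divides $DB$*.

### B. Antiholomorphic maps and reference observers

Let the map be antiholomorphic and non-constant. Then $\omega=\beta/(\pi_A\beta^A)$, where $\beta^A=\beta^A(x,\bar\pi)$. Fix $\bar\pi$ with $\bar\Psi_0\ne0$.

The left-hand side of (14) is rational in $\pi$, and its only possible pole is at $\pi\parallel\beta(\bar\pi)$. On the right-hand side, $\bar\Psi_1$ is a non-degenerate Möbius function of the direction $\bar\beta(\pi)$, with its pole at $\bar\beta(\pi)\parallel\bar\pi$. Hence $\bar\beta$ is a rational map of the sphere. Moreover, for an open set of values $\bar\pi$ it has the single preimage $\beta(\bar\pi)$, so its degree is one.

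We may therefore take $B=\pi_A\beta^A=V\cdot k$ with a non-null vector $V^\mu$. The statement about preimages says that $B$ and $\bar B$ have the same zeros, so $V^\mu$ can be taken real. Both $\omega$ and $\bar\omega$ have simple poles at $B=0$, whence $DB=(A\cdot k)B$ with $A_\mu$ independent of $\pi$.

Now $G=\log B$ satisfies (8) with $\varepsilon=1$. Comparing (10) with (5) gives

$$2\bar\Psi_1=-F(k,\bar m).$$

The right-hand side depends on $\bar\pi$ only, while the left-hand side is a non-constant function of $\pi$. This is a contradiction.

In particular, *where the Weyl tensor is non-zero, no field of reference observers makes all spin Hall rays null geodesics*.

### C. Holomorphic maps

Let $\omega$ now be holomorphic in $\pi$. The left-hand side of (14) is a quadratic polynomial in $\bar\pi$, while $\bar\Psi_1$ does not depend on $\pi$. Therefore $\Psi_1=\varphi_{AB}\pi^A\pi^B$ for some field $\varphi_{AB}(x)$. In other words, $\Psi_1=\mathcal F(k,m)$ for a real two-form $\mathcal F$. Together with $\pi_A\omega^A=1$, this gives

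$$\omega^A=\frac{\varphi_{BC}\pi^B\pi^C\,\pi^A-\Psi^A{}_{BCD}\pi^B\pi^C\pi^D}{\Psi_0}\,. \tag{15}$$

The condition is thus rational, and (14) extends to all directions. Being homogeneous of degree $-1$, $\omega$ must have a pole. By (15), each pole lies at a principal spinor $o^A$. By Section IV A, $o_A\pi^A$ divides $D(o_A\pi^A)$, which means $o^Ao^B\nabla_{AA'}o_B=0$.

*Every conformal geodesic spin condition has the form (15). It has at least one pole, and each of its poles is a geodesic, shear-free PND.*

### D. Equivalence with a generalized Walker–Penrose constant

We next show that such a condition forces a polarization phase of a special kind to exist.

The holomorphic one-form $\delta\pi_A\omega^A$ in two variables is invariant under scaling and equals one on the Euler field. It is therefore closed, and equals $\delta G$ for a locally holomorphic $G$. Write $\eta=\eta_{A'}\bar\pi^{A'}$ and define

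$$A_\mu=\nabla_\mu G-\pi_A\eta_{A'} .$$

This is holomorphic of degree zero in $\pi$, and $DG=A\cdot k$.

In the rest of this subsection, $\delta$ is the variation with $\delta\pi=\omega$ and $\delta\bar\pi=0$. On quantities of degree zero it commutes with $\nabla$, because $\nabla\omega$ is proportional to $\pi$. Varying $DG=A\cdot k$ gives $k\cdot\delta A=0$. Thus (8) holds with $\varepsilon=0$, and

$$\delta A_\mu=\pi_A\nu_{A'},\qquad N:=\bar m\cdot\delta A=\nu_{A'}\bar\pi^{A'},$$

for some holomorphic $\nu_{A'}$.

Consider the two-form

$$H=F+\mathcal F=h_{AB}\,\epsilon_{A'B'}+\epsilon_{AB}\,\tilde h_{A'B'},$$

which is holomorphic in $\pi$. Equations (5) and (10) give $\tilde h(\bar\pi,\bar\pi)=0$, so $\tilde h=0$. Equation (11) gives $h(\pi,\pi)=0$. Since $\delta H$ is the horizontal curl of $\pi_A\nu_{A'}$,

$$(\delta H)(k,\bar m)=DN,\qquad (\delta H)(k,m)=0 .$$

The first relation and $\tilde h=0$ imply $DN=0$. The second, combined with the variation of $h(\pi,\pi)=0$, implies $h(\pi,\omega)=0$. So $H$ is a scalar multiple of the horizontally constant form $k\wedge m$, and consequently ${\rm d}H(k,m,\bar m)=0$.

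On the other hand, ${\rm d}F$ is the cyclic sum of commutators acting on $A_\mu$. Their action on the index of $A_\mu$ drops out by the cyclic identity. Their action on the argument $\pi$ produces multiples of $\delta A$, which is orthogonal to $k$ and $m$. Only the first line of (3) then contributes, and ${\rm d}F(k,m,\bar m)=\Psi_0N$. Since $k\wedge m\wedge\bar m$ is $\pm{\rm i}$ times the dual of $k$, we arrive at

$$\Psi_0N=-{\rm d}\mathcal F(k,m,\bar m)={\rm i}\,j\cdot k,\qquad DN=0, \tag{16}$$

where $j^\mu(x)$ is a *real* vector field. There are two possibilities.

If $j=0$, then $N=0$, so $A_\mu$ and $H$ do not depend on $\pi$. The equation $h(\pi,\pi)=0$ now gives $H=0$, so $F$ is real. Locally ${\rm Im}A_\mu=\nabla_\mu f$ for a function $f(x)$, and ${\rm Im}(G-{\rm i}f)$ is a polarization phase.

If $j\ne0$, then $D\log\Psi_0=D\log(j\cdot k)$ is real. In this case $\frac14\arg\Psi_0$ is a polarization phase.

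In both cases the phase is the argument of a holomorphic function. Conversely, any such phase gives a holomorphic $\omega$ through (12). We have proved the following.

*A spacetime with non-zero Weyl tensor admits a conformal geodesic spin condition if and only if there is, locally, a non-vanishing function $P(x,\pi)$, holomorphic and homogeneous of degree one in $\pi$, whose argument is constant along null geodesics.*

The Walker–Penrose constant [13] is the case $P=\chi_0^{1/2}$. In general the modulus of $P$ need not be conserved.

## V. Vacuum spacetimes of different curvature types

Assume now vacuum with non-zero Weyl tensor. By the Goldberg–Sachs theorem [15], a null congruence is geodesic and shear-free exactly when it is a repeated PND. Section IV C thus shows at once that *a type-I vacuum admits no conformal geodesic spin condition*.

### A. Spin eigen-plane containing a principal direction

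Let $l^\mu$ point along a fixed null field with spinor $o^A$. If this condition is geodesic, $o^A$ must be a repeated principal spinor. Complete it to a dyad $(o,\iota)$ and use the Geroch–Held–Penrose formalism [11,16]. The Weyl scalars of this dyad will be denoted by $\psi_i$. We have $\kappa=\sigma=\psi_0=\psi_1=0$ and

$$\begin{gathered}
\text{þ}\rho=\rho^2,\qquad \eth\rho=(\rho-\bar\rho)\tau,\qquad \text{þ}\tau=(\tau-\bar\tau')\rho,\qquad \eth\tau=\tau^2-\bar\sigma'\rho,\\
\text{þ}'\rho-\eth'\tau=\rho\bar\rho'-\tau\bar\tau-\psi_2-2\Pi,\qquad \eth\psi_2=3\tau\psi_2 .
\end{gathered}\tag{17}$$

On a scalar of type $\{n,n'\}$,

$$\begin{aligned}
[\eth,\eth']&=(\bar\rho'-\rho')\text{þ}+(\rho-\bar\rho)\text{þ}'+n(\rho\rho'+\psi_2-\Pi)-n'(\bar\rho\bar\rho'+\bar\psi_2-\Pi),\\
[\text{þ}',\eth']&=\bar\rho'\eth'+\sigma'\eth-\bar\tau\,\text{þ}'-\kappa'\text{þ}+n(\rho\kappa'-\tau\sigma'+\psi_3)-n'\bar\rho'\bar\tau .
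\end{aligned}\tag{18}$$

Put $\pi=a\,o+b\,\iota$, so that

$$\omega=-o/b,\qquad \Psi_1=-3ab\,\psi_2-b^2\psi_3 .$$

The weighted derivative along $k^\mu$ is $a\bar a\,\text{þ}+a\bar b\,\eth+b\bar a\,\eth'+b\bar b\,\text{þ}'$. Parallel transport of $\pi$ reads

$$\dot a=b\,(a\bar a\tau'+a\bar b\rho'+b\bar a\sigma'+b\bar b\kappa'),\qquad \dot b=ab\,T,\qquad T:=\bar a\rho+\bar b\tau .$$

One finds $\eta=T/b$, and hence $\dot\eta=(\dot T-aT^2)/b$. The terms containing $a$ are

$$\frac ab\left[\bar a^2(\text{þ}\rho-\rho^2)+\bar a\bar b\,(\eth\rho+\text{þ}\tau+\rho\bar\tau'+\bar\rho\tau-2\rho\tau)+\bar b^2(\eth\tau+\rho\bar\sigma'-\tau^2)\right],$$

and they vanish by (17). The remainder is quadratic in $\bar a$ and $\bar b$. Equating its coefficients to those of $\bar\Psi_1$, we see that the condition is geodesic if and only if

$$\eth'\rho=0,\qquad \text{þ}'\rho+\eth'\tau+\rho\bar\rho'+\tau\bar\tau=-3\bar\psi_2,\qquad \text{þ}'\tau+\rho\bar\kappa'=-\bar\psi_3 . \tag{19}$$

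#### 1. The case $\rho\neq0$

A null rotation about $o^A$ makes $\tau=0$. Then (17) gives $\tau'=\sigma'=0$ and $\eth\rho=\eth\psi_2=0$. Applying the first commutator of (18) to $\rho$, which has type $\{1,1\}$, we get

$$0=(\rho-\bar\rho)(\text{þ}'\rho+\rho\bar\rho')+\rho\,(\psi_2-\bar\psi_2).$$

By (19), this is

$$\rho\,\psi_2=(4\rho-3\bar\rho)\,\bar\psi_2 .$$

If $\psi_2\ne0$, comparison of the moduli shows that $\rho$ is real, and then $\psi_2$ is real too. So $\psi_2$ is real in every case, and $\eth'\psi_2=0$. The two equations for $\text{þ}'\rho$ give

$$\bar\rho\rho'=\Pi-\psi_2 ,$$

from which $\eth'\rho'=0$.

Two of the primed Ricci identities now reduce to

$$\eth'\rho'=(\bar\rho-\rho)\kappa'-\psi_3,\qquad \eth'\kappa'=-\psi_4 .$$

The last equation of (19) says $\psi_3=-\bar\rho\kappa'$. Thus $(2\bar\rho-\rho)\kappa'=0$, and $\kappa'=\psi_3=\psi_4=0$. The Weyl tensor being non-zero, we must have $\psi_2\neq0$, so $\rho$ and $\rho'$ are real.

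The principal time-like planes are totally geodesic, since $\kappa=\kappa'=\tau=\tau'=0$. The orthogonal planes are integrable and umbilic, with parallel mean curvature vector. The metric is therefore a warped product. Its space-like fibres have Gaussian curvature $2(\Pi-\psi_2-\rho\rho')=0$. By the Birkhoff–Taub theorem for plane symmetry [15],

$${\rm d}s^2=W{\rm d}t^2-\frac{{\rm d}r^2}{W}-r^2({\rm d}x^2+{\rm d}y^2),\qquad W=-\frac{2M}{r}-\frac{\Lambda r^2}{3},\quad M\ne0 . \tag{20}$$

Conversely, in the principal dyad of (20) we have $\tau=\kappa'=\eth'\rho=0$ and $\rho\rho'=\Pi-\psi_2$, with $\rho$, $\rho'$ and $\psi_2$ real. So (19) holds, for either PND.

#### 2. The case $\rho=0$

Here (17) and (19) give

$$\eth'\tau=\tau\bar\tau+\psi_2+2\Pi=-\tau\bar\tau-3\bar\psi_2 .$$

Hence $\psi_2$ is real and equals $-\frac12(\tau\bar\tau+\Pi)$. Using $\eth\tau=\tau^2$, we find $\eth(\tau\bar\tau)=-3\tau\psi_2$, that is, $\eth\psi_2=\frac32\tau\psi_2$. Comparison with (17) yields $\tau\psi_2=0$.

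If $\tau=0$, the displayed equations give $\psi_2=\Pi=0$, and (19) gives $\psi_3=0$.

If $\tau\neq0$, then $\psi_2=0$, and $\eth'\tau=-\tau\bar\tau=\Pi$ is a negative constant. The second commutator of (18), applied to $\tau$ of type $\{1,-1\}$, gives

$$\eth'\text{þ}'\tau=\bar\tau\,\text{þ}'\tau-\tau\psi_3 .$$

Insert $\text{þ}'\tau=-\bar\psi_3$ and the Bianchi identity $\eth\psi_3=2\tau\psi_3$. The result is $\tau\psi_3=\bar\tau\bar\psi_3$. But $\text{þ}'(\tau\bar\tau)=0$ requires $\tau\psi_3=-\bar\tau\bar\psi_3$, so again $\psi_3=0$.

In both subcases the type is N and $\Psi_1=0$. Since $o^A$ is geodesic and shear-free, $G=\log(o_A\pi^A)$ satisfies (8) with $\varepsilon=0$ and with $A_\mu$ independent of $\pi$. (This is the known description of such a congruence by a charged twistor equation; see [17].) Equations (10) and (11) give $F=0$. So $o^A$ can be rescaled to satisfy the twistor equation $\nabla_{A'(A}o_{B)}=0$, and the remaining components of its derivative are then $\rho$ and $\tau$.

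If $\tau=0$, the spinor is parallel and the spacetime is a pp-wave,

$$g_{\rm pp}=2\,{\rm d}u\,{\rm d}v+U(u,x,y)\,{\rm d}u^2-{\rm d}x^2-{\rm d}y^2 .$$

If $\tau\ne0$, the identification is also standard [18,19], and goes as follows. The equations $\text{þ}\Omega=0$, $\eth\log\Omega=\tau$ have a real solution, because $\text{þ}\tau=0$ and $\eth'\tau$ is real. In the metric $\Omega^2g$ both $\rho$ and $\tau$ vanish, so $\Omega^2g=g_{\rm pp}$. The Einstein equations for $g$, with $\partial_v\Omega=0$, make the Hessian of $\Omega$ in $g_{\rm pp}$ proportional to ${\rm d}u^2$. So $\Omega$ is linear in $x$ and $y$ with constant slope. After a rotation and a $u$-dependent translation we obtain the Siklos wave

$$g=\frac{3}{|\Lambda|x^2}\;g_{\rm pp},\qquad \Lambda<0 . \tag{21}$$

Conversely, pp-waves and Siklos waves possess a twistor spinor $o^A$. The phase $\theta=\arg(o_A\pi^A)$ then generates $\omega=-o/b$.

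*In a vacuum with non-zero Weyl tensor, the spin eigen-plane can contain a fixed null field along an open set of null geodesics if and only if the spacetime is a pp-wave, a Siklos wave or the metric (20). The field is then a repeated PND.*

The principal-direction option of [1] therefore fails for generic motion in types II and III, and also in the Schwarzschild and Kerr fields.

### B. Elimination of $\Psi_1$, and the classification

Call a conformal condition *simple* if the poles of (15) are of first order. This is the weakest singularity possible. It is also the only one for which $S^{\mu\nu}$ is integrable over the sphere of directions. We can now state the main result.

*For a vacuum spacetime with non-zero Weyl tensor and any $\Lambda$, the following are locally equivalent:*

*(a) There is a simple conformal geodesic spin condition.*

*(b) Along each null geodesic of some open set, (1) has a solution with $\Psi_1=0$, that is, with $\dot p^\mu\parallel k^\mu$.*

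*(c) There is a non-zero Killing spinor $\chi_{AB}$.*

*(d) The spacetime is of type D, a pp-wave or a Siklos wave.*

Assume (a). Type I has been excluded. In types II, III and N there is only one repeated PND, so $\omega$ has a single pole, which is simple. Then $b\,\omega^A$ is holomorphic on the whole sphere and hence independent of $\pi$. The normalization gives $\omega=-o/b$, and Section V A yields (d).

Assume (d). In type D, $\chi_{AB}=\psi_2^{-1/3}o_{(A}\iota_{B)}$ in the principal dyad is a Killing spinor [13]. This follows from the Bianchi identities, which do not involve $\Lambda$. For the two families of waves, take $\chi_{AB}=o_Ao_B$. This gives (c).

Assume (c). The function $G=\frac12\log\chi_0$ satisfies (8) with $\varepsilon=0$ and $A=0$. By (11), the solution (13) has $\Psi_1=0$, which gives (b).

Finally, assume (b). Where $\Psi_0\ne0$, the equation $\Psi_1=0$ determines $\omega$ uniquely:

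$$\delta\pi_A\,\omega^A=\tfrac14\,\delta\log\Psi_0 .$$

This condition is holomorphic with simple poles, and it is geodesic by assumption. So (a) holds, and the proof is complete. Note that (b) involves no assumption on how the spin depends on direction.

### C. The resulting motion, and special cases

In the spacetimes (d), comparing (13) with the last formula shows that $\Psi_{ABCD}\propto\chi_{(AB}\chi_{CD)}$. Since $\chi_{AB}\pi^A\omega^B=0$, both $\Psi_1$ and $\Psi_3$ vanish. The natural tetrad is thus transverse along the entire world-line, for every non-principal null geodesic.

In type D, contracting $\Psi_{ABCD}=6\psi_2\,o_{(A}o_B\iota_C\iota_{D)}$ with this tetrad gives $\Psi_2=-\frac12\psi_2$. In type N, both scalars vanish. Equations (4), (5) and (13) then give

$$\dot p^\mu=s\,{\rm Im}\,\psi_2\;k^\mu,\qquad p\cdot p=-2s^2\,\frac{|\xi\cdot k|^2}{|\chi_0|^2}={\rm const}. \tag{22}$$

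The force is determined by a single curvature invariant. For the two families of waves, and in the Schwarzschild field, it vanishes. The constancy of $p\cdot p$, which defines the "stationary situation" of [1], is realized on all these geodesics. On the excluded principal rays, (6) reduces to $\ddot z=0$, the case treated in [5].

The other special case discussed in [1] is $p^\mu\parallel k^\mu$, which means $\eta=0$. If this is possible along an open set of geodesics, then (b) holds and the solution is (13), so $\xi^\mu=0$ and $\chi_{AB}$ is parallel. A null parallel $\chi_{AB}$ gives a pp-wave. A non-null one gives a direct product of two surfaces, that is, the Nariai or anti-Nariai spacetime. Conversely, (13) has $\eta=0$ in these spacetimes.

The vacuum assumption in the classification cannot be dropped. Let $U$ in $g_{\rm pp}$ depend on $v$ as well, which gives the pr-waves of [20]. The null bivector ${\rm d}u\wedge({\rm d}x+{\rm i}\,{\rm d}y)$ is then recurrent with a real recurrence form. Hence $\arg(o_A\pi^A)$ is a polarization phase, and $l\parallel\partial_v$ is a simple geodesic condition for every $U$. For $U=vx$ the metric is of type III, so it has no Killing spinor $\chi_{AB}$. It is covered by the more general criterion of Section IV D.

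## VI. Concluding remarks

We have treated the tetrad decomposition of [1] as an evolution equation for the spin eigen-plane, and solved it in terms of the polarization phase. In vacuum, the two scalars left in that decomposition can be reduced to one along generic world-lines exactly in type D, pp-waves and Siklos waves. In type D the appropriate plane is given by the Killing spinor, and alignment with a PND is consistent only for the metric (20).

By the shift (7), the same solutions give the spin Hall rays in terms of null geodesics. This recovers the reduction of [9] and extends it to every spacetime with a Killing spinor of unequal valences, and to all pr-waves. Within conformal spin conditions, such a reduction is possible only if a generalized Walker–Penrose constant exists. In particular, it is impossible in every type-I vacuum.

Two questions are left open. Conformal conditions with a pole of higher order obey the criterion of Section IV D, but we have not determined whether they occur in any further vacuum of type II, III or N. Nor have we classified conditions that are rational but not conformal, such as those generated by Killing spinors of mixed valence.
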